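\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\odd}{\operatorname{odd}}

\title{A short proof of a $5/3$-approximation guarantee\\ for Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric prize-collecting traveling salesperson problem (PCTSP), a tour pays for its length and for the penalties of the vertices it skips. Blauth and N\"agele proved that PCTSP has a $1.774$-approximation relative to its natural linear programming relaxation. We give a short proof of their theorem, with the better factor $5/3$. The algorithm builds one tree, in which every branch is shorter than the (scaled) penalty it saves, and adds one matching. It does not solve the relaxation, and its analysis needs neither splitting off nor a decomposition into trees. Smaller factors are known through longer arguments; our contribution is the proof. It consists of two elementary lemmas, and the only result it quotes is the theorem of Edmonds and Johnson on shortest joins.
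\end{abstract}

\section{Introduction}

The metric traveling salesperson problem (TSP) asks for a shortest tour through all points of a finite metric space. In its prize-collecting version, each visit can be waived for a fee.

\begin{mdframed}
\textbf{Prize-Collecting TSP (PCTSP):}
The input is a complete graph $G=(V,E)$ with metric lengths $c\in\mathbb{Q}_{\ge0}^E$, a root $r\in V$, and penalties $\pi\in\mathbb{Q}_{\ge0}^V$ with $\pi_r=0$. Among all cycles $C=(V_C,E_C)$ through $r$, find one that minimizes
\[
c(E_C)+\pi(V\setminus V_C)\enspace.
\]
\end{mdframed}

\noindent
The root alone and an edge traversed twice both count as cycles.\footnote{For a vector $a$ and a set $X$ of coordinates, $a(X)\coloneqq\sum_{i\in X}a_i$. We write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, $\delta(v)$ for $\delta(\{v\})$, and $\chi^e$ for the unit vector of an edge $e$. A tree $T$ has vertex set $V[T]$ and edge set $E[T]$, and $\odd(T)$ is the set of its vertices of odd degree.}
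An \emph{LP-relative $\alpha$-approximation algorithm} finds, in polynomial time, a cycle whose objective value is at most $\alpha$ times the optimum of the following relaxation:
\begin{equation}\tag{PCTSP LP}\label{eq:lp}
\begin{array}{rrcll}
\min & \multicolumn{4}{l}{c^\top x+\pi^\top(1-y)}\\[2pt]
 & x(\delta(v)) & = & 2y_v & \forall v\in V\setminus\{r\}\\
 & x(\delta(r)) & \le & 2\\
 & x(\delta(S)) & \ge & 2y_v & \forall S\subseteq V\setminus\{r\},\ v\in S\\
 & y_r & = & 1\\
 & \multicolumn{4}{l}{x\in\mathbb{R}_{\ge0}^E,\quad y\in[0,1]^V\enspace.}
\end{array}
\end{equation}

Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW93} obtained the factor $5/2$ by threshold rounding, and Goemans and Williamson~\cite{GW95} obtained $2$ by a primal-dual method. Archer, Bateni, Hajiaghayi, and Karloff~\cite{ABHK11} were the first to get below $2$, and Goemans~\cite{Goe09} reached $1.915$. Blauth and N\"agele~\cite{BN23} then gave an LP-relative $1.774$-approximation. They decompose an LP solution into trees by splitting off, combine these trees by pipage rounding, and evaluate a distribution over thresholds numerically. Decompositions into trees also underlie the later factors $1.599$ of Blauth, Klein, and N\"agele~\cite{BKN24} and $1.556$ of Li~\cite{Li26a}. Most recently, Alimi~\cite{Ali26} reached $3/2$ by a primal-dual approach, and went slightly below $3/2$ by combining it with threshold rounding.

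\subsection{Our results and contributions}

We give a short proof of the main theorem of~\cite{BN23}, in the following stronger form.

\begin{theorem}\label{thm:main}
PCTSP has a deterministic LP-relative $5/3$-approximation algorithm, and in particular an LP-relative $1.774$-approximation algorithm.
\end{theorem}

\begin{corollary}
The relaxation \eqref{eq:lp} has integrality gap at most $5/3$.
\end{corollary}

The proof rests on one notion. A tree is \emph{pruned} if each of its branches is shorter than the penalty it saves. We show by induction that there is a pruned tree whose length plus penalty is at most the LP value (Lemma~\ref{lem:tree}), and then that parity correction is cheap for \emph{every} pruned tree (Lemma~\ref{lem:parity}). Theorem~\ref{thm:main} follows by adding up the two bounds, applied with the penalties $\frac34\pi$.

Most ingredients are known. The inequality in Lemma~\ref{lem:tree} is the guarantee of Goemans and Williamson~\cite{GW95} behind their factor $2$. We prove it in full, in the local ratio form of their argument (see~\cite{BBFR04} for the technique, and Gutner~\cite{Gut08} for its use for prize-collecting Steiner trees). Deleting unprofitable branches is the \emph{strong pruning} of Johnson, Minkoff, and Phillips~\cite{JMP00}, and penalties are already rescaled in~\cite{GW95,ABHK11}. The fractional join in the proof of Lemma~\ref{lem:parity} and the check of its feasibility are those of Blauth, Klein, and N\"agele~\cite{BKN24}, with their splitting threshold set to zero. What we add is the link between these parts: for a pruned tree, the penalty term of the LP pays for the excess cost of that fractional join (inequality~\eqref{eq:key}). This removes the most laborious step from each of the two closest earlier proofs.

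\begin{itemize}
\item The simplest earlier proof we know is that of~\cite{BKN24}, which also yields $5/3$ when the splitting threshold is zero (see~\cite[Section~1.4]{Li26a}). It bounds the cost of the join only on average, over a random tree that contains each vertex $v$ with probability $y_v$ and is then cut back at a random threshold on $y$. To obtain this tree, one has to solve the LP and prove a decomposition lemma from~\cite{BN23}, which invokes the splitting-off theorem and then reverses the splittings on a weighted family of trees. Our bound holds for a single tree, so all of this disappears, along with the choice of a threshold distribution and the enumeration of candidate tours.

\item Alimi~\cite{Ali26} already works with a single primal-dual tree, with the same scaling of penalties, and uses a uniform threshold to charge the deficit of a fractional join to the LP penalties. His factor $3/2$ needs a second growth phase and an integrality theorem for discounted joins. For $5/3$, it would suffice to combine his tree estimate~\cite[Lemma~2.1]{Ali26} with the tour of~\cite{GW95}. That estimate, however, strengthens the Goemans--Williamson inequality from within the growth process: it selects a second forest by the order of the mergers and counts degrees in both forests jointly. We need only the original inequality, and our parity bound does not depend on how the tree was built.
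\end{itemize}

\subsection{Further related work}

Prize-collecting tours go back to Balas~\cite{Bal89}. The decompositions in~\cite{BN23,BKN24} follow a packing theorem of Bang-Jensen, Frank, and Jackson~\cite{BFJ95}. For orienteering and minimum-latency problems, Dezfuli, Friggstad, Post, and Swamy~\cite{DFPS21} replaced that theorem by a recursion that subtracts costs and shrinks the graph; the proof of Lemma~\ref{lem:tree} is in the same spirit. For the path version of PCTSP, Li~\cite{Li26b} gave a reduction to PCTSP with an arbitrarily small loss in the factor.

\subsection{Organization of the paper}

Section~\ref{sec:approach} states the two lemmas and derives Theorem~\ref{thm:main} from them. Sections~\ref{sec:tree} and~\ref{sec:parity} prove the lemmas and are independent of each other.

\section{Our approach}\label{sec:approach}

Like the TSP algorithm of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78}, we build a tree $T$, add a shortest perfect matching on $\odd(T)$, and shortcut an Euler tour. The degree constraints of \eqref{eq:lp} play no role in the analysis. In any loopless multigraph $(V,E)$ with a root $r$, we call a pair $(x,y)\in\mathbb{R}_{\ge0}^E\times[0,1]^V$ \emph{cut-feasible} if $y_r=1$ and
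\[
x(\delta(S))\ge 2y_v\qquad\text{for all } S\subseteq V\setminus\{r\}\text{ and } v\in S\enspace.
\]
Every feasible solution of \eqref{eq:lp} is cut-feasible.

\subsection{Review of parity correction}

Following Wolsey~\cite{Wol80}, we bound the length of the matching by that of a \emph{fractional join}, that is, a vector $z$ as in the next theorem. This is the only result that we use without proof.

\begin{theorem}[Edmonds and Johnson~\cite{EJ73}]\label{thm:join}
Let $G=(V,E)$ be a complete graph with metric lengths $c$, and let $Q\subseteq V$ have even size. A shortest perfect matching $M$ on $Q$ can be found in polynomial time. It satisfies $c(M)\le c^\top z$ for every $z\in\mathbb{R}_{\ge0}^E$ such that $z(\delta(S))\ge1$ for all $S\subseteq V$ with $|S\cap Q|$ odd.
\end{theorem}

The theorem is usually stated for a shortest $Q$-join, an edge set whose vertices of odd degree are exactly those in $Q$. Such a set contains edge-disjoint paths that pair up $Q$, and shortcutting these paths gives the form above.

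For TSP one takes $z=x/2$. For PCTSP this fails on sets $S$ in which all values $y_v$ are small. But the LP pays most of the penalties in such a set. If these penalties exceed the length of the tree edges that serve the set, then we can afford to add those edges to $z$. This suggests the following definition.

\subsection{Pruned trees}

A \emph{rooted tree} is a tree that contains $r$; it need not be spanning. For an edge $e$ of a rooted tree $T$, let $V_e$ be the vertex set of the component of $T-e$ that avoids $r$. Let $E_e$ consist of the edges of this component together with $e$. We call the pair $(V_e,E_e)$ the \emph{branch} at $e$.

\begin{definition}
For lengths $c\ge0$ and penalties $p\ge0$, a rooted tree $T$ is \emph{$(c,p)$-pruned} if $c(E_e)<p(V_e)$ for all $e\in E[T]$.
\end{definition}

Any rooted tree can be \emph{pruned} by deleting branches with $c(E_e)\ge p(V_e)$, one at a time, until there is none left. This takes fewer than $|V|$ deletions, none of which increases $c(E[T])+p(V\setminus V[T])$.

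\begin{lemma}[Tree lemma]\label{lem:tree}
Given a loopless multigraph $(V,E)$, a root $r$, and $c\in\mathbb{Q}_{\ge0}^E$, $p\in\mathbb{Q}_{\ge0}^V$, one can compute deterministically in polynomial time a $(c,p)$-pruned rooted tree $T$ such that, for all cut-feasible $(x,y)$,
\begin{equation}\label{eq:tree}
c(E[T])+p(V\setminus V[T])\le c^\top x+p^\top(1-y)\enspace.
\end{equation}
\end{lemma}

\begin{lemma}[Parity lemma]\label{lem:parity}
Let $T$ be a $(c,p)$-pruned rooted tree in a complete graph with metric lengths $c$, and let $M$ be a shortest perfect matching on $\odd(T)$. Then, for all cut-feasible $(x,y)$,
\[
c(M)\le\tfrac13\,c^\top x+\tfrac13\,c(E[T])+\tfrac23\,p^\top(1-y)\enspace.
\]
\end{lemma}

\subsection{Choosing the right penalties}

With Lemma~\ref{lem:parity}, the length of the tree enters the bound for the tour with coefficient $4/3$. To match the left-hand side of~\eqref{eq:tree}, we therefore choose $p$ such that $\pi=\frac43p$.

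\begin{mdframed}
\textbf{Algorithm 1:} A $5/3$-approximation for PCTSP.\\
\textbf{Input:} A PCTSP instance $(G,r,c,\pi)$.
\begin{enumerate}
\item Compute a tree $T$ by Lemma~\ref{lem:tree} with $p\coloneqq\frac34\pi$.
\item Compute a shortest perfect matching $M$ on $\odd(T)$.
\item Shortcut an Euler tour of the multigraph $T+M$ to a cycle $C$ on $V[T]$, and return $C$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The multigraph $T+M$ is connected, contains $r$, and has even degrees. Hence Algorithm~1 returns a cycle through $r$, and it does so deterministically in polynomial time. Let $(x,y)$ be an optimal solution of \eqref{eq:lp}. The triangle inequality, Lemma~\ref{lem:parity}, and Lemma~\ref{lem:tree}, in this order, give
\begin{align*}
c(E_C)+\pi(V\setminus V_C)
&\le c(E[T])+c(M)+\tfrac43\,p(V\setminus V[T])\\
&\le \tfrac43\bigl(c(E[T])+p(V\setminus V[T])\bigr)+\tfrac13\,c^\top x+\tfrac23\,p^\top(1-y)\\
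&\le \tfrac53\,c^\top x+2\,p^\top(1-y)\\
&= \tfrac53\,c^\top x+\tfrac32\,\pi^\top(1-y)\enspace.
\end{align*}
This is at most $5/3$ times the optimum of \eqref{eq:lp}.
\end{proof}

\section{Finding a cheap pruned tree}\label{sec:tree}

For a fixed tree, both sides of~\eqref{eq:tree} are linear in $(c,p)$. We may thus subtract lengths and penalties for which the inequality is a simple degree count, and recurse on what remains.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $A\coloneqq\{v\in V\setminus\{r\}\colon p_v>0\}$. We use induction on $|V|+|A|+|\{e\in E\colon c_e>0\}|$. In each case, it suffices to find some rooted tree that satisfies~\eqref{eq:tree}, because we can prune it afterwards.

\medskip\noindent\emph{Case 1: $A=\emptyset$.}
Take the tree consisting of $r$ alone. The left-hand side of~\eqref{eq:tree} is zero.

\medskip\noindent\emph{Case 2: $A\neq\emptyset$, and some edge $f=\{u,w\}$ has length zero.}
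Contract $f$ to a vertex $s$ with penalty $p_s\coloneqq p_u+p_w$, and delete loops; if $r\in f$, then $s$ is the new root. Take the tree that induction gives for this instance, and if it contains $s$, expand $s$ to the edge $f$ again. This yields a rooted tree in the original graph, with the same left-hand side in~\eqref{eq:tree}. Setting $y_s\coloneqq\max\{y_u,y_w\}$ turns any cut-feasible $(x,y)$ into a cut-feasible pair of the contracted graph, and does not increase the right-hand side. So~\eqref{eq:tree} carries over.

\medskip\noindent\emph{Case 3: $A\neq\emptyset$, and all lengths are positive.}
Put $\hat c_e\coloneqq|e\cap A|$ for $e\in E$. Put $\hat p_v\coloneqq2$ for $v\in A$, and $\hat p_v\coloneqq0$ otherwise. Let $\varepsilon>0$ be the largest number such that
\[
c'\coloneqq c-\varepsilon\hat c\ge0\qquad\text{and}\qquad p'\coloneqq p-\varepsilon\hat p\ge0\enspace.
\]
The length of some edge or the penalty of some vertex in $A$ drops to zero. Hence induction gives a $(c',p')$-pruned tree $T$ that satisfies~\eqref{eq:tree} for $(c',p')$.

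Since $T$ is pruned, every leaf $v\ne r$ has $p'_v>0$ and thus lies in $A$. The $|E[T]|$ non-root vertices of $T$ have total degree at most $2|E[T]|$, and those outside $A$ have degree at least $2$ each. So those in $A$ have total degree at most $2|A\cap V[T]|$. For every cut-feasible $(x,y)$, it follows that
\begin{align*}
\hat c(E[T])+\hat p(V\setminus V[T])
&=\sum_{v\in A\cap V[T]}\deg_T(v)+2\,|A\setminus V[T]|\ \le\ 2|A|\\
&\le\sum_{v\in A}\bigl(x(\delta(v))+2(1-y_v)\bigr)\ =\ \hat c^\top x+\hat p^\top(1-y)\enspace,
\end{align*}
where the second inequality uses $x(\delta(v))\ge2y_v$. Adding $\varepsilon$ times this bound to~\eqref{eq:tree} for $(c',p')$ gives~\eqref{eq:tree} for $(c,p)$.

\medskip
The construction never looks at $(x,y)$, and it makes at most $2|V|+|E|$ recursive calls in total. Each call at most doubles the common denominator of the lengths and penalties, and does not increase their sum. The running time is therefore polynomial.
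\end{proof}

\section{From pruning to cheap parity correction}\label{sec:parity}

An odd cut contains either at least three tree edges, in which case a third of the tree covers it, or exactly one, in which case it cuts off a branch. Only cuts of the second kind need help from $x$ and from the penalties.

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
For $e\in E[T]$, let $h_e\coloneqq\max_{v\in V_e}y_v\in[0,1]$. As in~\cite{BKN24}, consider the nonnegative vector
\[
z\coloneqq\tfrac13\,x+\sum_{e\in E[T]}\bigl(\tfrac13+\tfrac23(1-h_e)\bigr)\chi^e\enspace.
\]
Let $S\subseteq V$ be such that $|S\cap\odd(T)|$ is odd. As $|\odd(T)|$ is even, we may assume $r\notin S$ by passing to the complement. Summing the degrees in $T$ over $S$ shows that $\delta(S)$ contains an odd number of edges of $T$. If there are at least three, then $z(\delta(S))\ge3\cdot\frac13=1$. If there is just one, say $e$, then $V_e\subseteq S$. Hence $x(\delta(S))\ge2h_e$, and $z(\delta(S))\ge\frac23h_e+\frac13+\frac23(1-h_e)=1$. Theorem~\ref{thm:join} now gives
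\[
c(M)\le c^\top z=\tfrac13\,c^\top x+\tfrac13\,c(E[T])+\tfrac23\sum_{e\in E[T]}c_e(1-h_e)\enspace,
\]
and it remains to show that
\begin{equation}\label{eq:key}
\sum_{e\in E[T]}c_e(1-h_e)\le\sum_{v\in V}p_v(1-y_v)\enspace.
\end{equation}

Fix $\gamma\in[0,1]$. Among the branches at edges $e$ with $h_e<\gamma$, take the inclusion-wise maximal ones. They are pairwise disjoint, they contain every edge $e$ with $h_e<\gamma$, and all of their vertices $v$ satisfy $y_v<\gamma$. Since $T$ is pruned, the length of each of them is at most its penalty. Summing over these branches yields
\[
c\bigl(\{e\in E[T]\colon h_e<\gamma\}\bigr)\le p\bigl(\{v\in V\colon y_v<\gamma\}\bigr)\enspace.
\]
Integrating over $\gamma\in[0,1]$ gives~\eqref{eq:key}.
\end{proof}

\end{document}
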